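\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\subdiv}{\mathcal{S}}
\newcommand{\triset}{\mathcal{T}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\etal}{\emph{et al.}}

\title{Logarithmic-Time Point Location in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\subdiv$ be a convex polyhedral subdivision of the unit cube in $\Reals^3$, of complexity $n$, whose vertices have $b$-bit coordinates. We show that point-location queries in $\subdiv$ can be answered in optimal $O(\log n)$ time with $n(b+\log n)^{O(1)}$ space and preprocessing time. The space is thus near-linear whenever $b$ is polylogarithmic. The best earlier comparison-based structures of near-linear size have $O(\log^2 n)$ query time. Our structure is based on a hierarchy of random samples of narrow pieces of the polyhedra, chosen so that every sample has a vertical decomposition of near-linear size.

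The query time can be made distance-sensitive: a point $q$ at distance $\Delta_q$ from the boundary of a polyhedron $P_i$ of probability $\gamma_i$ is located in time $O\bigl(\min\bigl(\log n,\,1+\log\frac{\vol(P_i)}{\gamma_i\Delta_q^3}\bigr)\bigr)$. For arbitrary real coordinates the same bound holds, with $n\log^{O(1)}n$ space, whenever $\Delta_q>2^{-\log^2 n}$. For Voronoi diagrams we give a simpler solution that works in every fixed dimension. It answers exact nearest-neighbor queries on the $b$-bit grid in $O(\log n)$ time, and its size exceeds that of a triangulation of the diagram by only a factor $b^{O(1)}$.
\end{abstract}

\section{Introduction}

In the point-location problem we must store a subdivision $\subdiv$ so that the region containing a query point can be reported quickly. In the plane the problem has long been settled: linear space suffices for logarithmic query time~\cite{k83,st86}. This paper concerns subdivisions of three-dimensional space into convex polyhedra, such as tetrahedral meshes and Voronoi diagrams.

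Whether the planar bounds can be matched in three dimensions is a well-known open question~\cite{topp,s04}. Preparata and Tamassia~\cite{pt92} sweep the subdivision with a plane and store the history of a dynamic planar structure, which gives $O(\log^2 n)$ query time with $O(n\log^2 n)$ space. Goodrich and Tamassia~\cite{gt98} reduced the space to $O(n\log n)$. Logarithmic query time is possible if one pays for all crossings in a projection of the edges~\cite{thi90}, but their number can be quadratic. In the plane the second logarithm can be removed by fractional cascading. Chazelle and Liu~\cite{cl04} showed that the corresponding tool one dimension higher requires nearly quadratic space in general.

Logarithmic query time with close to linear space has been achieved for special inputs. Chan~\etal~\cite{cnrt18} obtain it for axis-parallel boxes, and Afshani, Nekrich, and Staals~\cite{ans25} for the overlay of a small number of convex polytopes. On the word RAM, bounded precision allows faster planar searches~\cite{cp09}. We know of no earlier structure of near-linear size that reaches $O(\log n)$ query time for general tetrahedralizations, even when the coordinates have $O(\log n)$ bits.

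The same gap appears for query times that adapt to the query. Planar triangulations can be searched in expected time proportional to the entropy of the query distribution~\cite{amm07,i04}. Aronov~\etal~\cite{abers16} used this to obtain \emph{distance-sensitive} planar point location, in which points far from the boundary of their region are located faster. For a convex subdivision of the unit cube they locate a point at distance $\Delta$ from the boundary in $O(1+\log(1/\Delta))$ time if $\Delta\ge\sqrt3/\sqrt[3]{n}$, and in $O(\log^2n)$ time otherwise. They identify the lack of an entropy-based structure in three dimensions as an obstacle to extending their main theorem.

\paragraph{Problem definition}
A \emph{convex subdivision} $\subdiv$ is a finite set of convex polyhedra $P_i$ whose union is the unit cube, any two of which are disjoint or meet in a common proper face. Its complexity $n$ is the sum, over the polyhedra, of their numbers of edges. It has \emph{$b$-bit coordinates} if all vertex coordinates are quotients of $b$-bit integers. A query is an arbitrary real point $q$ of the cube, and the answer is a polyhedron containing $q$. We write $\Delta_q$ for the distance from $q$ to the boundary of that polyhedron. Space and preprocessing time are measured on the real RAM. Our query algorithms only follow pointers and compare the query point with stored planes, and in this setting $\Omega(\log n)$ time is necessary in the worst case.

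\paragraph{Our results}
Our main result, Theorem~\ref{thm:main}, is a structure with $O(\log n)$ worst-case query time and $n(b+\log n)^{O(1)}$ space and preprocessing time. The query time does not depend on $b$, and nothing is assumed about the shapes of the polyhedra or the existence of a depth order.

Theorem~\ref{thm:sensitive} derives from this the three-dimensional analogue of the query bound of Aronov~\etal, together with an entropy bound for tetrahedralizations. For arbitrary real coordinates and $n\log^{O(1)}n$ space, it gives logarithmic query time down to distance $2^{-\log^2n}$ from the boundary, where the earlier threshold was of order $n^{-1/3}$.

Finally, Theorem~\ref{thm:voronoi} treats Voronoi diagrams in any fixed dimension $d$. Clarkson's structure~\cite{c88} answers exact nearest-neighbor queries in logarithmic time with $O(n^{\lceil d/2\rceil+\eps})$ space. For $b$-bit sites and queries we replace this worst-case bound by the size of a triangulation of the actual diagram, times $b^{O(1)}$.

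These results do not answer the open question in its strongest form, which asks for exactly linear space and real coordinates. The exponents in our space bounds are large, and we have not tried to reduce them.

Like Preparata and Tamassia, we regard one coordinate as time, so that the edges of $\subdiv$ become points moving in a plane. We then use random sampling~\cite{c87,hw87} to build coarser versions of $\subdiv$. The difficulty is that a uniform sample of the facets can have a quadratic vertical decomposition. We sample a piece of a cell with a probability that grows steeply with its horizontal distance from the edges. Two sampled pieces that see each other vertically are then joined by a chain of nearby edges, in which consecutive edges belong to a common tetrahedron. The rate at which the pieces pass each other is at most the sum of the relative velocities along the chain. Each of these velocities can be charged to a tetrahedron, because two of its edges pass each other only once.

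\section{Thin search graphs for convex subdivisions}\label{s:main}

We first show that a deep search structure can be made fast, provided that its nodes have few ancestors. Throughout we use the fact that, for fixed $d$, an arrangement of $k$ hyperplanes in $\Reals^d$ can be preprocessed in $O(k^d)$ time and space for $O(\log k)$-time point location~\cite{c93}. When walking in a search graph we perturb the query point symbolically, so that it lies on none of the finitely many hyperplanes under discussion.

A \emph{search graph} is a directed acyclic graph with a designated root and a \emph{rule} at each node. The \emph{walk} of a point $q$ starts at the root, and the rule of the current node tells it either to stop or to move to a particular child. Every node counts as its own ancestor and descendant. For $r\ge2$, the graph is \emph{$r$-thin} if
\begin{itemize}
\item every node has at most $r$ ancestors and at most $r$ children;
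\item the outcome of each rule depends only on the position of $q$ relative to at most $r$ hyperplanes.
\end{itemize}
We let the graph $G(t)$ depend on the last coordinate $t$ of $q$, called \emph{time}. The node set is fixed, and an \emph{update} replaces the outgoing arcs and the rule of one node. Several updates may be simultaneous. The \emph{size} of $G(t)$ is the number of nodes plus the total number of updates.

\begin{theorem}\label{thm:thin}
Let $G(t)$ be a search graph of size $U$, in fixed dimension, that is $r$-thin between update times. There is a structure of size $Ur^{O(1)}$ that finds, in $O(\log U+\log r)$ time, the node at which the walk of a query point stops. If the updates are given in order and each rule can be evaluated in $r^{O(1)}$ time, then it can be built in $Ur^{O(1)}$ time.
\end{theorem}

\begin{proof}
First fix $t$. Give rank $0$ to each node without children. For any other node $v$, let $h$ be the largest rank of a child. Give $v$ rank $h+1$ if it has at least $r^2$ proper descendants of rank $h$, and rank $h$ otherwise.

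A node of rank $h$ has at least $r^h$ descendants. This follows by induction from the leaves. If $v$ has a child of its own rank there is nothing to prove. If $v$ was promoted to rank $h+1$, then it has $r^2$ descendants that each have at least $r^h$ descendants, and no node is counted more than $r$ times. Hence all ranks are at most $\log_r U$.

Let $D(v)$ be the set of descendants of $v$ with the same rank as $v$, so that $|D(v)|\le r^2$. At $v$ we store the arrangement of the at most $r^3$ hyperplanes used by the rules in $D(v)$. A cell of this arrangement determines the walk from $v$ until it stops or leaves $D(v)$, and we label the cell with the node reached. A query thus spends $O(\log r)$ time either to finish or to reach a node of lower rank. The total is $O(\log U+\log r)$.

To handle time we use copying, as for persistent search trees~\cite{st86}. The data at $v$ depend only on the part of the graph reachable from $v$. They can be computed from the data at the children in $r^{O(1)}$ time. At each update time we make new copies, bottom-up, of all ancestors in the new graph of the updated nodes. The data at all other nodes remain valid. This costs $r^{O(1)}$ per update. A query begins with a binary search for the current copy of the root.
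\end{proof}

It remains to construct a search graph for $\subdiv$ in which both $r$ and $U/n$ are polylogarithmic.

\subsection{Tiles}

\paragraph{Cells}
In each $k$-dimensional face of $\subdiv$ choose the centroid of $k+1$ affinely independent vertices, and form the barycentric subdivision with these points. It has $4n$ tetrahedra. We use coordinates $(x,y,t)$ and call the $y$-direction \emph{vertical}. Fix a tetrahedron $T^*$ with integer vertices that contains $[-1,2]^3$ in its interior and has one facet facing up and three facing down. Insert its vertices one at a time, joining each to the boundary triangles visible from it. The result is a face-to-face tetrahedralization $\triset$ of $T^*$ of size $O(n)$ in which the facets of $T^*$ are not subdivided. After a small generic rotation of the axes, no edge is perpendicular to the $t$-axis and no triangle is vertical.

The \emph{lid} is the vertical prism of height $1$ on top of the upper facet of $T^*$. We regard that facet as its only triangle, and the sides of that facet as its only edges. The \emph{cells} are the tetrahedra of $\triset$ and the lid. For the rest of Section~\ref{s:main}, $n$ denotes the number of cells; this changes $n$ by a constant factor.

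The \emph{shadow} of a set is its projection onto the $(x,t)$-plane. Let $A$ be the interior of the shadow of $T^*$. The shadow of an edge $a$ lies on an \emph{edge line}
\[
x=x_a(t)=x_a(0)+v_at,
\]
and we call $v_a$ the \emph{velocity} of $a$. If $p\in A$ is on no edge line, then the vertical line through $p$ meets a sequence of cells, the \emph{stack} over $p$. Consecutive cells of the stack share a triangle, and the last cell is the lid. A \emph{run} is a set of consecutive cells of a stack. Since any two cells can be separated by a plane, they occur in the same order in all stacks that contain both.

\paragraph{Clearance and weight}
For a triangle $f$ and a point $p=(x,t)$ in its shadow, the \emph{clearance} $c_f(p)$ is the minimum of $|x-x_a(t)|$ over the edges $a$ of $f$. Outside the shadow we put $c_f(p)=0$. With suitable fixed signs,
\[
c_f(p)=\max\Bigl(0,\ \min_{a}\,\pm\bigl(x-x_a(t)\bigr)\Bigr).
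\]
For a tetrahedron $\sigma$, let $m_\sigma(p)$ be the maximum of $c_f(p)$ over its four triangles. This function is continuous, is $1$-Lipschitz in $x$, and is positive only in the interior of the shadow of $\sigma$. For the lid we put $m_\sigma=\infty$.

Fix $\eta\in(0,1)$. A point $(x,y,t)$ is \emph{$\eta$-clear} if $|x-x_a(t)|\ge\eta$ for all edges $a$. Our first goal is to locate such points. Let $K=\lceil\log_2(n/\eta)\rceil+K_0$, where $K_0$ is a sufficiently large constant. For the \emph{scales} $j=0,\dots,L$ define
\[
w_j=3\,\mathrm{diam}(T^*)\,(1+1/K)^{-j},\qquad \delta_j=w_j/K^5,\qquad g_j(m)=\min\bigl(1,(m/w_j)^K\bigr).
\]
Here $L$ is the first index with $w_L\le\eta/2$, so $L=O(K^2)$. We have $g_j\le g_{j+1}\le3g_j$. Moreover,
\begin{equation}\label{eq:smooth}
g_j(m')\le16\,g_j(m)+2^{-K}\qquad\text{whenever } m'\le m+w_j/K.
\end{equation}
This is clear if $m'\le w_j/2$. Otherwise $\min(m,w_j)\ge(1-2/K)\min(m',w_j)$, and $(1-2/K)^K\ge1/16$.

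The \emph{$j$-weight} of a cell $\sigma$ at $p$ is $\mu_j(\sigma,p)=g_j(m_\sigma(p))$. The weight of a set of cells is the sum of their weights.

\paragraph{Cutting and sampling}
For every cell $\sigma$, every edge $a$ of $\sigma$, and every scale $j$, choose an independent uniform shift $\xi\in[0,\delta_j)$. It defines a \emph{family} of $O(K^5)$ parallel \emph{cutting lines}
\[
x-x_a(t)=\xi+k\delta_j,\qquad k\in\mathbb Z,\quad |\xi+k\delta_j|\le2w_j .
\]
Almost surely all cutting lines are distinct, no three are concurrent, and no two meet on an edge line. A point of $A$ is \emph{generic} if it lies on no cutting line and no edge line.

The vertical planes through the scale-$j$ cutting lines of $\sigma$ cut $\sigma$, and no other cell, into $O(K^{10})$ convex polyhedra of constant complexity. These are the \emph{$j$-tiles} of $\sigma$. A $j$-tile is \emph{narrow} if its shadow lies between two consecutive lines of one of its families. At any fixed time the shadow of a narrow $j$-tile has length at most $\delta_j$.

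For a $j$-tile $\tau$ of $\sigma$, let $m_\tau$ be the minimum of $m_\sigma$ over the shadow of $\tau$. We \emph{select} $\tau$, independently of all other tiles, with probability
\[
\pi(\tau)=\begin{cases}g_j(m_\tau)&\text{if }m_\tau\ge w_j/2,\\0&\text{otherwise.}\end{cases}
\]
Let $R_j$ be the set of selected $j$-tiles.

\begin{lemma}\label{lem:tile}
Let $\tau$ be a $j$-tile of $\sigma$ and let $p$ lie in its shadow.
\begin{enumerate}
\item[(i)] $\pi(\tau)\le\mu_j(\sigma,p)\le16\,\pi(\tau)+17\cdot2^{-K}$.
\item[(ii)] If $\tau$ is not selected, then $m_\sigma(p)<w_j+\delta_j$.
\item[(iii)] If $p$ lies in the shadow of a triangle $f$ of $\sigma$ and $c_f(p)\le3w_j/2$, then $\tau$ is narrow.
\item[(iv)] If $\tau$ is selected and $\sigma$ is a tetrahedron, then the shadow of $\tau$ lies in the interior of the shadow of one triangle of $\sigma$. In particular, it is bounded by cutting lines only.
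\end{enumerate}
\end{lemma}

\begin{proof}
For an edge $a$ of $\sigma$, the offset $x-x_a(t)$, truncated to $[-2w_j,2w_j]$, varies by at most $\delta_j$ over the shadow of $\tau$. Truncation commutes with negation, minimum, and maximum. So $\min(c_f,2w_j)$, for each triangle $f$ of $\sigma$, and $\min(m_\sigma,2w_j)$ also vary by at most $\delta_j$.

Now (i) follows from~\eqref{eq:smooth} and $g_j(m_\tau)\le\pi(\tau)+2^{-K}$. Statement (ii) holds because an unselected tile has $m_\tau<w_j$. In (iii), some offset at $p$ has absolute value at most $3w_j/2$, well inside the range covered by its family. In (iv), some triangle $f$ has $c_f(p)\ge w_j/2$, and so $c_f>0$ on the whole shadow of $\tau$.
\end{proof}

By the choice of $w_0$, the set $R_0$ consists of the $0$-tiles of the lid, and they are all narrow. For $p=(x,t)$, let $I_j(p)$ be the segment $[x-w_j/K,\,x+w_j/K]\times\{t\}$.

\begin{lemma}\label{lem:sample}
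There is an integer $M=\Theta(K)$ such that the following holds with probability at least $1-4^{-K}$. For every scale $j$, every generic point $p$, and every run over $p$, of $j$-weight $s$ at $p$:
\begin{enumerate}
\item[(a)] if none of the $j$-tiles of the run over $p$ is selected, then $s\le M$;
\item[(b)] at most $2s+M$ of the $j$-tiles of the run over $p$ are selected;
\item[(c)] the cells of the run have $O(K^4(s+1))$ selected $j$-tiles whose shadows meet $I_j(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix the shifts. The points $p$ for which $I_j(p)$ meets a given shadow form a convex polygon with $O(1)$ sides. Hence an arrangement of $nK^{O(1)}$ lines determines the stack over $p$ and all the tiles mentioned in the statement. A stack has at most $n^2$ runs, so only $2^{O(K)}$ different sets of tiles occur.

By Lemma~\ref{lem:tile}(i), the expected number of selected tiles in (a) and (b) is between $s/16-2$ and $s$. In (c), each cell $\sigma$ has $O(K^4)$ tiles whose shadows meet $I_j(p)$. By~\eqref{eq:smooth}, each is selected with probability at most $16\mu_j(\sigma,p)+2^{-K}$, so the expectation is $O(K^4(s+1))$. A sum of independent indicators with mean $E$ is zero with probability at most $e^{-E}$, and it exceeds $2E+M$ with probability $e^{-\Omega(M)}$. A union bound completes the proof.
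\end{proof}

We call the sample \emph{good} if it satisfies (a)--(c).

\subsection{The search graph}

Inside each selected tile we place a \emph{sheet}: a flat convex polygon with the same shadow as the tile. In a tetrahedron we take the appropriate part of the triangle from Lemma~\ref{lem:tile}(iv), and in the lid part of its base. We push these polygons vertically into their cells by distinct tiny amounts, so that all sheets are disjoint.

For $0\le j<L$, let $V_j=R_j\cup R_{j+1}$. Two tiles of $V_j$ \emph{see each other} over a generic point $p$ if their sheets are consecutive, among the sheets of $V_j$, on the vertical line through $p$. Let $H_j(t)$ be the graph on the narrow tiles of $V_j$ in which two tiles are adjacent if they see each other over some generic point with time $t$.

The nodes of $G(t)$ are a root and all narrow selected tiles. The children of the root are the tiles of $R_0$. There is an arc from $\tau\in R_j$ to $\tau'\in R_{j+1}$ if their distance in $H_j(t)$ is at most $11M$. The walk of $q$ stops at any tile that contains $q$. Otherwise it moves to the first child met by the upward ray from $q$, and it stops if there is none. This rule depends only on the position of $q$ relative to the facet planes of the tile and of its children.

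\begin{lemma}\label{lem:correct}
If the sample is good and $q\in T^*$ is $\eta$-clear, then the walk of $q$ stops at a tile containing $q$.
\end{lemma}

\begin{proof}
Let $p$ be the shadow of $q$ and let $\sigma$ be its cell. Let $\tau_j$ be the first tile of $R_j$ met by the upward ray from $q$. It exists because all tiles of the lid are selected. We claim that the walk visits $\tau_0,\tau_1,\dots$ until it reaches a tile containing $q$. This suffices: we have $m_\sigma(p)\ge\eta\ge2w_L$, so $q\in\tau_L$ by Lemma~\ref{lem:tile}(ii).

The first step leads to $\tau_0$. Suppose that $q\notin\tau_j$; we must show that $\tau_{j+1}$ is a child of $\tau_j$. Consider the run from $\sigma$ up to the higher of the cells of $\tau_j$ and $\tau_{j+1}$. The $j$-tile of $\sigma$ over $p$ is unselected. The ray enters every other cell of the run from a cell whose $j$-tile or $(j+1)$-tile over $p$ is unselected. By Lemma~\ref{lem:tile}(ii), every cell of the run therefore has a triangle over $p$ of clearance less than $w_j+\delta_j\le3w_{j+1}/2$. By Lemma~\ref{lem:tile}(iii), its tiles over $p$ at both scales are narrow.

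It follows that the sheets over $p$ from that of $\tau_j$ to that of $\tau_{j+1}$ give a path in $H_j(t)$. Consider the cells strictly between these two tiles. Either all their $j$-tiles over $p$ are unselected, or all their $(j+1)$-tiles are. By Lemma~\ref{lem:sample}(a), their $j$-weight is at most $M$ and their $(j+1)$-weight is at most $3M$. By (b), they contribute at most $10M$ sheets. So the path has at most $10M+3\le11M$ edges.
\end{proof}

Next we show that $G(t)$ is thin. Tiles are so narrow that a path in the graphs $H_j(t)$ stays close to one vertical line, and weights change little over such a distance.

\begin{lemma}\label{lem:reach}
Suppose that the sample is good. Fix a time $t$, a scale $j$, and a tile $\tau_0$. Only $O(K^8)$ tiles of $R_j$ can be reached from $\tau_0$ by a path of at most $11ML$ edges in the union of the graphs $H_k(t)$ with $k\ge j-1$.
\end{lemma}

\begin{proof}
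We may assume that $\tau_0$ is not isolated. Fix a generic point $p_0$ with time $t$ in its shadow. Consider such a path $\tau_0,\dots,\tau_h$ with $\tau_h\in R_j$. Let $\sigma_i$ be the cell of $\tau_i$, and let $p_i$ be a point with time $t$ over which $\tau_{i-1}$ and $\tau_i$ see each other. Both $p_{i-1}$ and $p_i$ lie in the shadow of $\tau_{i-1}$, which is narrow and has scale at least $j-1$. Their distance is therefore at most $2\delta_j$. Since $h=O(K^3)$, all the points $p_i$ lie in $I_j(p_0)$.

Call a cell $\rho$ \emph{wide} if $m_\rho(p_0)\ge w_j/4$. By the Lipschitz property, a wide cell occurs in the stack over every $p_i$. The cell $\sigma_h$ is wide, because $m_{\sigma_h}(p_h)\ge w_j/2$. We bound the $j$-weight at $p_0$ of the cells strictly between $\sigma_0$ and $\sigma_h$ in the stack over $p_0$.

Cells that are not wide contribute at most $n4^{-K}\le1$, and the cells $\sigma_i$ contribute at most $h$. Let $\rho$ be any remaining cell. Each $\sigma_i$ shares a stack with $\rho$, so it is unambiguously above or below $\rho$. As $\sigma_0$ and $\sigma_h$ are on opposite sides, there is an $i$ such that $\rho$ lies strictly between $\sigma_{i-1}$ and $\sigma_i$ over $p_i$. If the $i$th edge of the path belongs to $H_k(t)$, then the cells strictly between $\sigma_{i-1}$ and $\sigma_i$ have unselected $(k+1)$-tiles over $p_i$. Since $k+1\ge j$, Lemma~\ref{lem:sample}(a) bounds their $j$-weight at $p_i$ by $M$. By~\eqref{eq:smooth}, their $j$-weight at $p_0$ is at most $16M+1$.

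The total is $O(hM)=O(K^4)$. Thus, for all paths considered, $\sigma_h$ belongs to one run around $\sigma_0$ over $p_0$, of $j$-weight $O(K^4)$. The shadow of $\tau_h$ meets $I_j(p_0)$, so Lemma~\ref{lem:sample}(c) leaves $O(K^8)$ possibilities for $\tau_h$.
\end{proof}

Lemma~\ref{lem:reach} bounds both the number of children of a tile and the number of its ancestors at each of the $O(K^2)$ scales. The root has $O(K^{10})$ children. Hence, for a good sample, $G(t)$ is $O(K^{10})$-thin.

\subsection{Counting the updates}

Fix $j<L$. A \emph{crossing} is a point $p\in A$ at which a cutting line of a cell $\sigma$ meets a cutting line of a cell $\sigma'$, where possibly $\sigma=\sigma'$, such that
\begin{itemize}
\item each of the two lines bounds, at $p$, the shadow of a tile of $V_j$ in its own cell;
\item all cells strictly between $\sigma$ and $\sigma'$ over $p$ have unselected $j$-tiles over $p$.
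\end{itemize}
The next lemma is the heart of the analysis.

\begin{lemma}\label{lem:cross}
With probability at least $1/2$, the sample is good and the number of crossings, summed over all $j$, is $O(nK^{14})$.
\end{lemma}

\begin{proof}
Fix $j$. There are $O(n)$ pairs of cells that are equal or share a triangle, and they account for $O(nK^{10})$ crossings.

Call two distinct cells of the stack over $p$ \emph{linked at $p$} if every triangle between them has clearance at most $2w_j$ at $p$, and the cells strictly between them have $j$-weight at most $M$. This condition does not depend on any random choice. At each remaining crossing there is at least one cell between $\sigma$ and $\sigma'$, so every triangle between them belongs to a cell with an unselected $j$-tile over $p$. If the sample is good, then $\sigma$ and $\sigma'$ are linked at $p$. This follows from Lemma~\ref{lem:tile}(ii), and from Lemma~\ref{lem:sample}(a) applied to generic points tending to $p$.

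Let $X_j$ count the intersections of cutting lines that satisfy the first condition for a crossing and whose two cells are linked at the intersection. We bound the expectation of $X_j$, without conditioning on the sample being good.

Say that an edge $a$ is \emph{near} $p=(x,t)$ if $|x-x_a(t)|\le2w_j$. For two edges $a,a'$, the map $p\mapsto(x-x_a(t),\,x-x_{a'}(t))$ has Jacobian $|v_a-v_{a'}|$. We use this twice. First, for a cell $\rho$, define
\[
F_\rho(p)=\sum|v_a-v_{a'}|,
\]
where the sum is over the pairs of edges of $\rho$ that are both near $p$. There are at most $15$ pairs, and by a change of variables each contributes at most $(4w_j)^2$ to the integral. Hence, however large the velocities are,
\begin{equation}\label{eq:flux}
\int_{\Reals^2}F_\rho(p)\,dp\le240\,w_j^2 .
\end{equation}

Second, take a family of $\sigma$ belonging to an edge $a$ and a scale $i$, and a family of $\sigma'\ne\sigma$ belonging to $a'$ and $i'$, where $i,i'\in\{j,j+1\}$. Their shifts are independent and uniform. So the expected number of their intersections per unit area is at most $|v_a-v_{a'}|/(\delta_i\delta_{i'})$, and it is zero unless both edges are near the point. Given the shifts, an intersection $p$ lies on the boundary of at most two $i$-tiles of $\sigma$. By Lemma~\ref{lem:tile}(i), one of them is selected with probability at most $2\mu_i(\sigma,p)\le6\mu_j(\sigma,p)$. The same holds independently for $\sigma'$. Therefore
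\begin{equation}\label{eq:expect}
\mathbf E[X_j]\le O(\delta_j^{-2})\int_A\ \sum_{\sigma,\sigma'\text{ linked at }p}\mu_j(\sigma,p)\,\mu_j(\sigma',p)\sum_{a,a'}|v_a-v_{a'}|\ dp,
\end{equation}
where $a$ and $a'$ range over the edges of $\sigma$ and $\sigma'$, respectively, that are near $p$.

Let $\sigma$ be the lower cell of a linked pair, and let $f_1,\dots,f_k$ be the triangles between the two cells, from bottom to top. Each $f_l$ has an edge $e_l$ near $p$. In the sequence $a,e_1,\dots,e_k,a'$, the consecutive pairs are pairs of edges of the successive cells from $\sigma$ to $\sigma'$. Writing $\preceq$ for the order of the stack, the triangle inequality gives
\[
|v_a-v_{a'}|\le\sum_{\sigma\preceq\rho\preceq\sigma'}F_\rho(p).
\]
Now fix $p$ and $\rho$, and consider the linked pairs with $\sigma\preceq\rho\preceq\sigma'$. The cells $\sigma$ that occur have total $j$-weight at most $M+2$, because the cells strictly between the lowest of them and $\rho$ have weight at most $M$. The same holds for the cells $\sigma'$. Substituting in~\eqref{eq:expect} and using~\eqref{eq:flux}, we get
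\[
\mathbf E[X_j]\le O(\delta_j^{-2})\,(M+2)^2\sum_\rho\int F_\rho(p)\,dp=O\bigl(nM^2w_j^2/\delta_j^2\bigr)=O(nK^{12}).
\]
Summing over $j$ and applying Markov's inequality and Lemma~\ref{lem:sample} proves the claim.
\end{proof}

For $\tau,\tau'\in V_j$, let $Z_j(\tau,\tau')$ be the closure of the set of points over which they see each other. This \emph{visibility region} is bounded and polygonal, but need not be connected.

\begin{lemma}\label{lem:size}
If the conclusion of Lemma~\ref{lem:cross} holds, then the visibility regions have total complexity $O(nK^{14})$, and $G(t)$ has size $nK^{O(1)}$.
\end{lemma}

\begin{proof}
Only tiles of the lid reach the boundary of $A$, so there are $O(K^5)$ vertices on that boundary for each $j$. Let $p\in A$ be a vertex of $Z_j(\tau,\tau')$. Two cutting lines meet at $p$, and visibility changes across each of them. So each line bounds, at $p$, the shadow of $\tau$, of $\tau'$, or of a sheet between them. Hence the cells $\sigma,\sigma'$ of the two lines lie weakly between the cells of $\tau$ and $\tau'$.

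A cell strictly between $\sigma$ and $\sigma'$ has no cutting line through $p$. If its $j$-tile over $p$ were selected, it would separate $\tau$ from $\tau'$ over a neighborhood of $p$. Thus $p$ is a crossing. Over each of the four quadrants at $p$, at most three pairs of consecutive sheets have $\sigma$ weakly between their cells. So each crossing is a vertex of $O(1)$ regions, which proves the first claim.

Two narrow tiles become adjacent in $H_j(t)$, or cease to be adjacent, only at the time of a vertex of their visibility region. If an arc of $G(t)$ appears or disappears, then its tail is within distance $11M$ of such a changed edge, in the graph $H_j$ just before or just after the change. By Lemma~\ref{lem:reach}, each changed edge causes $O(K^8)$ updates. Finally, there are $O(nK^{12})$ nodes.
\end{proof}

\paragraph{Preprocessing}
The tiles and sheets are computed cell by cell. Shaul and Halperin~\cite{sh02} compute the vertical decomposition of $k$ triangles in $\Reals^3$ in $O(k\log^2k+V\log k)$ time, where $V$ is its complexity. For each $j$ we apply their algorithm to the triangulated sheets of $V_j$, breaking ties symbolically. The sheets are disjoint, and triangulating them cuts each visibility region by only $O(1)$ segments. So $V$ is at most proportional to the number of sheets plus the complexity of the visibility regions. From the decomposition we read off the changes to $H_j(t)$ and sort them by time. The updates of $G(t)$ are then found by breadth-first searches of depth $11M$, each of which visits $K^{O(1)}$ tiles by Lemma~\ref{lem:reach}. Finally we apply Theorem~\ref{thm:thin}.

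If the computation exceeds its time bound of $nK^{O(1)}$, we restart it, making at most $K$ attempts. By Lemmas~\ref{lem:sample} and~\ref{lem:cross}, the probability that all attempts are aborted, or that some attempt uses a sample that is not good, is at most $2^{-K}+K4^{-K}\le1/(2n)$. We have proved the following.

\begin{lemma}\label{lem:clear}
There is a structure of size $nK^{O(1)}$ that, given $q\in T^*$, in $O(\log n+\log K)$ time either returns a tetrahedron of $\triset$ containing $q$ or reports failure. It does not report failure if $q$ is $\eta$-clear. With probability at least $1-1/(2n)$ it is built in $nK^{O(1)}$ time.
\end{lemma}

\subsection{Arbitrary query points}

To handle points that are not clear, we query three fixed translates of the point.

\begin{lemma}\label{lem:approx}
Let $\subdiv$ have arbitrary real coordinates and let $\lambda\in(0,1)$. There is a structure of size $n\log^{O(1)}(n/\lambda)$ that, given any point $q$ of the unit cube, returns in $O(\log n)$ time a tetrahedron of $\triset$ within distance $\lambda$ of $q$. With probability at least $1-1/n$ it is built in $n\log^{O(1)}(n/\lambda)$ time.
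\end{lemma}

\begin{proof}
If $\log(1/\lambda)>n$, then we can afford the $O(n^3)$-size arrangement of the planes of all triangles. Otherwise apply Lemma~\ref{lem:clear} with $\eta=\lambda/(6n)^6$, so that $\log K=O(\log n)$. Choose $u_1,u_2,u_3$ independently and uniformly in $[0,\lambda]$. Given $q=(x,y,t)$, we query the three points $(x+u_k,y,t)$, all of which lie in $T^*$.

Suppose that for some $q$ none of them is $\eta$-clear. Then there are edges $a_1,a_2,a_3$ with $|x+u_k-x_{a_k}(t)|<\eta$ for $k=1,2,3$. For this triple of edges fix numbers $\alpha_k$ with $\sum\alpha_k=\sum\alpha_kv_{a_k}=0$ and $\max|\alpha_k|=1$. Then
\[
\Bigl|\sum_{k}\alpha_k\bigl(u_k-x_{a_k}(0)\bigr)\Bigr|<3\eta .
\]
This condition does not involve $q$, and it has probability at most $6\eta/\lambda$. There are at most $(6n)^3$ triples. So with probability at least $1-1/(2n)$, every $q$ has an $\eta$-clear translate.
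\end{proof}

We can now prove the main result. This last step is the only place where the precision of the input matters.

\begin{theorem}\label{thm:main}
Let $\subdiv$ be a convex subdivision of complexity $n$ with $b$-bit coordinates. There is a structure of size $n(b+\log n)^{O(1)}$ that answers every point-location query in $\subdiv$ in $O(\log n)$ time. A randomized algorithm builds it in $n(b+\log n)^{O(1)}$ time with probability at least $1-1/n$.
\end{theorem}

\begin{proof}
Before the rotation, the vertices of $\triset$ have $O(b)$-bit coordinates. The distance between two disjoint tetrahedra equals the distance between the affine hulls of a face of each. Its square is therefore a nonzero rational number with $O(b)$ bits. So we can choose $\lambda=2^{-O(b)}$ smaller than the distance between any two disjoint tetrahedra of $\triset$. We build the structure of Lemma~\ref{lem:approx} for this $\lambda$.

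For each vertex $v$, consider the cones with apex $v$ spanned by the incident tetrahedra inside the unit cube. Their traces on the six facets of a cube centered at $v$ are planar subdivisions. By planar point location~\cite{k83} we can find in $O(\log n)$ time a cone containing a given point, if there is one. These structures take $O(n)$ space and $O(n\log n)$ preprocessing time in total. If $q$ lies in one of these tetrahedra at $v$, then it lies in every one of them whose cone contains $q$, since the tetrahedra meet face to face.

Given $q$, we first find a tetrahedron $\sigma$ within distance $\lambda$ of $q$. A tetrahedron containing $q$ must intersect $\sigma$, and hence shares a vertex with it. We search the cones at the four vertices of $\sigma$ and test the at most four resulting tetrahedra. One of them contains $q$, and we report the polyhedron it belongs to.
\end{proof}

\section{Distance-sensitive queries}

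Suppose that each polyhedron $P_i$ has $n_i$ facets and is given a probability $\gamma_i$. For $q\in P_i$ put
\[
T(q)=\min\left(\log n,\ \ 1+\log\frac{n_i}{\gamma_i},\ \ 1+\log\frac{\vol(P_i)}{\gamma_i\Delta_q^3}\right).
\]
With a logarithmic worst-case structure available, it is enough to place small filters in front of it. The same principle underlies the odds-on trees of Bose~\etal~\cite{bddkm10}. In this section and the next we bound only space and query time.

\begin{theorem}\label{thm:sensitive}
Let $\subdiv$ be a convex subdivision of complexity $n$.
\begin{enumerate}
\item[(i)] If $\subdiv$ has $b$-bit coordinates, then with $n(b+\log n)^{O(1)}$ space every point $q$ can be located in $O(T(q))$ time.
\item[(ii)] For arbitrary real coordinates, with $n\log^{O(1)}n$ space every point $q$ with $\Delta_q>2^{-\log^2n}$ can be located in $O(T(q))$ time, and every other point in $O(\log^2n)$ time.
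\end{enumerate}
\end{theorem}

\begin{proof}
For each $m=2^{2^k}\le n^{1/3}$ we build a filter. For each $P_i$ with $\gamma_i>0$, take a grid of side $s_i=(\vol(P_i)/(\gamma_im))^{1/3}$ and collect the grid cubes contained in $P_i$. There are at most $\gamma_im$ of them. Also collect $P_i$ itself if $n_i\le\gamma_im$. The collected objects have at most $7m$ facets in total. The filter is the arrangement of their planes, in which each face inside a collected object is labeled with the corresponding polyhedron. It has size $O(m^3)$ and query time $O(\log m)$. All filters together use $O(n)$ space.

The grid cube containing $q$ lies in $P_i$ if $\sqrt3s_i\le\Delta_q$. So the filter locates $q$ as soon as
\[
m\ge m_q:=\min\left(\frac{n_i}{\gamma_i},\ \frac{3^{3/2}\,\vol(P_i)}{\gamma_i\Delta_q^3}\right).
\]
We try the filters in increasing order. Their query times grow geometrically, so this takes $O(T(q))$ time. If all of them fail, then $m_q>n^{1/6}$ and $T(q)=\Omega(\log n)$. In case (i) we then use Theorem~\ref{thm:main}.

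In case (ii) we use Lemma~\ref{lem:approx} with $\lambda=2^{-\log^2n}$. If $\Delta_q>\lambda$, the returned tetrahedron meets the interior of $P_i$, and hence lies in $P_i$. We verify a proposed polyhedron in $O(\log n)$ time by searching the cones from an interior point to its facets. If no polyhedron is confirmed, we use the structure of Goodrich and Tamassia~\cite{gt98}, which has size $O(n\log n)$ and query time $O(\log^2n)$.
\end{proof}

For a tetrahedralization, part (i) gives expected query time $O(1+\sum_i\gamma_i\log(1/\gamma_i))$, which matches the entropy lower bound. With $\gamma_i=\vol(P_i)$, part (ii) gives query time $O(\min(\log^2n,\,1+\log(1/\Delta_q)))$ for every point of every convex subdivision.

\section{Voronoi diagrams in higher dimensions}

A Voronoi diagram is the projection of the graph of a convex function. This leads to a simpler thin search graph, which needs no sweep and exists in every fixed dimension $d$. It is a version of the hierarchy of Macbeath regions that Arya, da Fonseca, and Mount~\cite{afm17} introduced for approximate polytope membership; see also~\cite{am18}. We bound its size in terms of the diagram, in the spirit of the cap-covering bounds for polytopes of B\'ar\'any and Larman~\cite{bl88}. We then shrink the regions enough for Theorem~\ref{thm:thin} to apply.

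Consider $n$ sites in the grid $\{0,\dots,2^b\}^d$. Let $N$ be the smallest number of simplices that partition the box $[0,2^b]^d$ and each lie in one Voronoi cell. For sites in general position, barycentric subdivision shows that $N$ is at most proportional to the number of faces of the Voronoi diagram.

Scale the box about the origin to a cube $Q$ of diameter $1$, and define
\[
\varphi(q)=\max_s\bigl(\langle s,q\rangle-|s|^2/2\bigr),
\]
where $s$ ranges over the sites. This function is convex and $1$-Lipschitz, and the maximum is attained by the sites nearest to $q$. At a grid point, two unequal terms of the maximum differ by at least $1/(2d4^b)$. Let $h_j=2^{1-j}$, and let $L=O(b)$ now be the first index with $h_L<1/(2d4^b)$. For a point $p$ and $0\le j\le L$ put
\[
B_j(p)=\{u:\ |u|\le1,\ \ \varphi(p+u)+\varphi(p-u)-2\varphi(p)\le h_j\}.
\]
This is a centrally symmetric convex body containing the ball of radius $h_j/2$. Let $\|\cdot\|_{p,j}$ be the norm with this unit ball. The second difference is convex in $u$ and vanishes at $u=0$, so $\|\cdot\|_{p,j}\le\|\cdot\|_{p,j+1}\le2\|\cdot\|_{p,j}$.

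Let $s(p)$ be a site nearest to $p$, and let $\psi_p$ be $\varphi$ minus the affine function of $s(p)$. Then $\psi_p\ge0$, $\psi_p(p)=0$, and $\psi_p$ has the same second differences as $\varphi$. Hence
\begin{equation}\label{eq:psi}
\psi_p\le h_j\quad\text{on } p+B_j(p).
\end{equation}
The next lemma is a standard property of Macbeath regions.

\begin{lemma}\label{lem:norm}
If $\|p'-p\|_{p,j}\le1/8$, then $\|\cdot\|_{p,j}$ and $\|\cdot\|_{p',j}$ are within a factor $4$ of each other.
\end{lemma}

\begin{proof}
Assume only that $\|p'-p\|_{p,j}\le1/2$, and let $u\in B_j(p)$. By~\eqref{eq:psi}, the second difference at $p'$ with step $u/2$ is at most $2h_j$. So $u/4\in B_j(p')$, that is, $\|\cdot\|_{p',j}\le4\|\cdot\|_{p,j}$. Under the hypothesis of the lemma this gives $\|p-p'\|_{p',j}\le1/2$, and we can exchange the roles of $p$ and $p'$.
\end{proof}

\paragraph{Construction}
Let $\eps=1/(200dL)$. For each $j$ we build a set $Y_j$ greedily: as long as the sets $p+\eps B_j(p)$ with $p\in Y_j$ do not cover $Q$, we add an uncovered point of $Q$. By John's theorem there is a parallelepiped between $p+\eps B_j(p)$ and $p+d\eps B_j(p)$, which we call the \emph{region} of $p\in Y_j$. The search graph has a root, whose children are the points of $Y_0$, and an arc from $p\in Y_j$ to $p'\in Y_{j+1}$ whenever their regions intersect.

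\begin{lemma}\label{lem:vor}
This graph has $Nb^{O(1)}$ nodes, and every node has $b^{O(1)}$ ancestors and children.
\end{lemma}

\begin{proof}
Fix $j$ and one of the $N$ simplices, with vertices $v_0,\dots,v_d$. Put $\theta=\eps/(3d)$. Classify the points of the simplex by the numbers $\lfloor\log_{1+\theta}(\beta_i+h_j)\rfloor$, where $\beta_0,\dots,\beta_d$ are their barycentric coordinates. There are $O(L^{2d+2})$ classes.

Let $p,p'$ be in the same class, with coordinates $\beta,\beta'$, and number the vertices so that $\beta_0$ is the largest coordinate of $p$. The points $p\pm\beta_i(v_i-v_0)$ lie in the simplex, on which $\varphi$ is affine. So $B_j(p)$ contains $\beta_i(v_i-v_0)$, and it also contains $(h_j/2)(v_i-v_0)$. Thus $\|v_i-v_0\|_{p,j}\le3/(\beta_i+h_j)$. Since $|\beta_i'-\beta_i|\le\theta(\beta_i+h_j)$, we get $\|p'-p\|_{p,j}\le3d\theta=\eps$. So each class contains at most one point of $Y_j$, which bounds the number of nodes.

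Next fix $z\in Y_k$. We claim that every ancestor $p\in Y_j$ of $z$ satisfies
\[
\|p-z\|_{z,j}\le20d\eps(k-j)\le1/10 .
\]
We use induction on $k-j$. Let $p'$ be the child of $p$ on a path to $z$, and let $y$ lie in both their regions. By induction and Lemma~\ref{lem:norm}, $\|y-p'\|_{z,j}\le\|y-p'\|_{z,j+1}\le4d\eps$. Hence $\|y-z\|_{z,j}\le20d\eps(k-j-1)+4d\eps\le1/8$. Applying Lemma~\ref{lem:norm} to $z,y$ and then to $p,y$ gives $\|y-p\|_{z,j}\le16\|y-p\|_{p,j}\le16d\eps$. This proves the claim. The same argument shows that every child $p$ of $z$ satisfies $\|p-z\|_{z,k+1}\le2d\eps+16d\eps\le1/10$.

By the greedy choice and Lemma~\ref{lem:norm}, the points of $Y_j$ within distance $1/10$ of $z$ in the norm $\|\cdot\|_{z,j}$ are more than $\eps/4$ apart in that norm. A volume argument bounds their number by $O(\eps^{-d})=O(b^d)$. Finally, $B_0(p)$ is the Euclidean unit ball, so the root has $O(b^d)$ children as well.
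\end{proof}

\paragraph{Querying}
The walk of a grid point $q$ always moves to the first child whose region contains $q$. Such a child exists because the regions of each level cover $Q$. The walk stops at a point $p\in Y_L$, and we report $s(p)$. By~\eqref{eq:psi} we have $\psi_p(q)\le h_L$. The choice of $L$ then forces $\psi_p(q)=0$, so $s(p)$ is a site nearest to $q$.

By Lemma~\ref{lem:vor} the graph is $b^{O(1)}$-thin. Theorem~\ref{thm:thin}, with no updates, gives query time $O(\log N+\log b)$. Since $N=n^{O(1)}$, this is $O(\log n)$ when $b\le n$. When $b>n$ we use the arrangement of all bisectors instead, which has size $O(n^{2d})=b^{O(1)}$.

\begin{theorem}\label{thm:voronoi}
Let $d$ be fixed, and consider $n$ sites in $\{0,\dots,2^b\}^d$ whose Voronoi diagram, within $[0,2^b]^d$, can be triangulated with $N$ simplices. There is a structure of size $Nb^{O(1)}$ that returns an exact nearest site for any query point of the grid in $O(\log n)$ time.
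\end{theorem}

\section{Conclusions}

We have shown that convex subdivisions in three dimensions admit optimal query time with near-linear space, as long as the coordinates have polylogarithmically many bits. Distance-sensitive and entropy-based query bounds follow. For Voronoi diagrams, output-sensitive space and logarithmic query time are compatible in every fixed dimension.

Three questions remain. The first is whether the dependence of the space on $b$ can be removed. Each tetrahedron pays for~\eqref{eq:flux} once per scale, so one would need to skip scales as a compressed quadtree does. The second is whether the space can be made linear. The third concerns general triangulations in four or more dimensions. With two time coordinates, velocities become vectors and the count in Lemma~\ref{lem:cross} involves determinants of their differences. These are not subadditive along a chain of edges, so a different argument would be required.

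\end{document}
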